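# Perturbation equivalence: linear time, bounded perturbations and non-determinism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two states of a labelled Markov chain are universally perturbation equivalent if they are equivalent for every choice of probabilities on its transitions, and existentially perturbation equivalent if they are equivalent for some choice. Fatmi, Kiefer, Main and Parker showed that, in both cases, language equivalence and probabilistic bisimilarity give the same relation on states. They computed the universal relation in polynomial time and proved the existential relation NP-complete. For distributions, they derived ∃ℝ-completeness of the existential problem from an unpublished theorem on matrix factorisation.

We compute the universal relation in linear time. We prove the ∃ℝ-completeness result without that assumption, already for two labels, out-degree two, and one state compared with a uniform mixture of two states. We classify the existential problems for every perturbation radius $0<\varepsilon<1$: language equivalence of states becomes ∃ℝ-complete, while bisimilarity stays NP-complete. Finally, we treat Markov decision processes. There, universal and existential bisimilarity are P-complete and NP-complete respectively. Both language problems are undecidable, even with a single probabilistic action, but the universal one becomes PSPACE-complete if the perturbation may vary over time.

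## 1 Introduction

**Probabilistic models.** Labelled Markov chains (LMCs) describe systems that move at random between observable states, and labelled Markov decision processes (MDPs) also allow non-deterministic choices. Such models are often reduced before verification by merging equivalent states. The usual notions are language equivalence [12] and probabilistic bisimilarity [10, 13]. Both depend on the exact transition probabilities, which may only be known approximately.

**Perturbation equivalence.** Fatmi, Kiefer, Main and Parker [4] fix the graph of an LMC and quantify over its probabilities. Universal quantification gives the relations UL (for language equivalence) and UB (for bisimilarity). Existential quantification gives EL and EB. For states, they prove that UL equals UB and is NL-complete, and they compute it by partition refinement in polynomial time. They also prove that EL equals EB and is NP-complete.

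Their work leaves four questions.

- How fast can the universal quotient be computed?
- Their ∃ℝ-hardness proof for EL on distributions assumes a theorem of Shitov [14], which they note is unpublished. Can this assumption be removed?
- They define ε-EL and ε-EB, in which each probability may move by at most $\varepsilon$. What is the complexity of these problems?
- What happens when the model also has non-determinism? They propose this as future work.

**Contributions.** We answer all four questions.

First, we compute all UL (equivalently, UB) classes of an LMC with $n$ states and $m$ transitions in time $O(n+m)$, which is the size of the input (Theorem 4).

Second, we prove by a direct reduction that EL for distributions is ∃ℝ-complete (Theorem 5). Hardness holds with two labels, two successors per state, and initial supports of sizes one and two. None of these numbers can be lowered unless NP = ∃ℝ.

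Third, for every rational $0<\varepsilon<1$, we show that ε-EL is ∃ℝ-complete already for states, whereas ε-EB is NP-complete (Theorem 5 and Proposition 6). The gap is wider still if no transition may be disabled.

Fourth, we classify the four problems for MDPs (Theorems 7 and 8), and we identify a decidable strengthening of UL (Theorem 9).

| Model and perturbations | UB | UL | EB | EL |
|---|---|---|---|---|
| LMC, unrestricted | linear time | linear time | NP-c. [4] | NP-c. [4] |
| LMC, radius $0<\varepsilon<1$ | linear time | linear time | NP-c. | ∃ℝ-c. |
| LMC, support-preserving | linear time | linear time | P-c. | ∃ℝ-c. |
| MDP, unrestricted | P-c. | undecidable | NP-c. | undecidable |

*Table 1. Results for states. That the six "linear time" entries concern one and the same relation follows from [4].*

**Related work.** Our algorithm calls the linear-time algorithm of Paige, Tarjan and Bonic [11], which handles the case in which every state has one successor.

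Kiefer and Tang [9] ask whether some memoryless strategy makes two MDPs equivalent or inequivalent. Their problems, revisited in the appendix of [4], keep the probabilities fixed and quantify over strategies. In Section 6 we instead keep the non-determinism and quantify over the probabilities. The ∃ℝ-hardness of language equivalence in [9] also goes through matrix factorisation. Our reduction starts from the problem ETR-INV of Abrahamsen, Adamaszek and Miltzow [1], and it confines variables to very small ranges, as is done in [2]. Zubia and Jansen [15] apply the existential theory of the reals to a different question, the identifiability of hidden Markov models.

Fijalkow, Kiefer and Shirmohammadi [6] prove that language inclusion and equivalence of MDPs with known probabilities are undecidable. We adapt their threshold test and reuse their reduction from inclusion to equivalence. We also use a technique of Fijalkow, Gimbert, Horn and Oualhadj [5], who simulate a probabilistic automaton with one coin of unknown bias. The additional difficulty here is that the threshold is subject to perturbation too.

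**Outline.** Sections 2 and 3 give the definitions. Section 4 presents the linear-time algorithm, Section 5 treats the existential problems, and Section 6 treats MDPs. Section 7 concludes. The longer proofs are in the appendices.

## 2 Preliminaries

**Markov chains.** We write $\mathcal D(S)$ for the set of distributions on a finite set $S$. An LMC is a tuple $(S,\tau,\ell,L)$ with transition function $\tau\colon S\to\mathcal D(S)$ and labelling $\ell\colon S\to L$. We let $\mathrm{succ}(s)$ be the support of $\tau(s)$. Probabilities in the input are rational, but perturbed probabilities may be real.

**Equivalences.** Under a transition function $\sigma$, each initial distribution generates a distribution on $L^\omega$. We write $\mu\equiv_\sigma\nu$ if $\mu$ and $\nu$ generate the same one, and we identify states with Dirac distributions.

A *$\sigma$-bisimulation* is an equivalence relation in which related states have the same label and move to each class with the same probability. The largest one is denoted by $\sim_\sigma$.

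**Complexity.** The class ∃ℝ consists of the problems that reduce in polynomial time to the existential theory of the reals. Running times refer to a word RAM, with successors given as lists and labels given as integers between $1$ and $|S|$.

## 3 Perturbation equivalence problems

Let $\mathrm{cons}(\tau)$ be the set of transition functions $\sigma$ such that the support of $\sigma(s)$ is contained in $\mathrm{succ}(s)$ for every $s$.

**Definition 1.** Two states are UL (resp. UB) if they are related by $\equiv_\sigma$ (resp. $\sim_\sigma$) for all $\sigma\in\mathrm{cons}(\tau)$. They are EL (resp. EB) if this holds for some $\sigma\in\mathrm{cons}(\tau)$. The notions UL and EL also apply to distributions.

The prefix "ε-" restricts $\sigma$ to functions whose probabilities differ from those of $\tau$ by at most $\varepsilon$. The superscript "+" restricts $\sigma$ to functions with exactly the same supports as $\tau$.

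For $\varepsilon\ge1$ the first restriction is void. We use the following results.

**Theorem 2 ([4, Sections 4 and 5]).** *In an LMC the following hold.*

1. *On states, UL, UB, UL⁺, ε-UL and ε-UB (for any $\varepsilon>0$) are the same equivalence relation $U$. It is the largest reflexive relation $R$ between equally labelled states such that*
$$(s,t)\in R\ \text{ and }\ s\ne t\quad\Longrightarrow\quad \mathrm{succ}(s)\times\mathrm{succ}(t)\subseteq R. \tag{1}$$
2. *Two distributions are UL if and only if they agree on every class of $U$.*
3. *On states, EL equals EB, and deciding it is NP-complete.*

Since UB⁺ lies between UB and UL⁺, it also equals $U$.

## 4 Universal equivalence

Iterating condition (1) can take a linear number of rounds. We show that the classes of $U$ can instead be built in a single pass, in an order given by breadth-first search. We fix an LMC with $n$ states and $m$ transitions.

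**A layered characterisation.** Pick any successor $f(s)$ of each state $s$. Write $s\approx t$ if $\ell(f^i(s))=\ell(f^i(t))$ for all $i\ge0$. Let $B$ be the set of states that have successors in two different $\approx$-classes. Let $d(s)\in\mathbb N\cup\{\infty\}$ be the length of a shortest path from $s$ to $B$, and put $S_k=\{s\mid d(s)=k\}$.

**Lemma 3.**

1. *We have $U\subseteq{\approx}$, and each state of $S_0=B$ is alone in its $U$-class.*
2. *States related by $U$ have the same value of $d$.*
3. *On $S_\infty$, the relations $U$ and $\approx$ coincide.*
4. *Let $1\le k<\infty$. Distinct states $s,t\in S_k$ are related by $U$ if and only if they have the same label and $\mathrm{succ}(s)\cup\mathrm{succ}(t)$ is contained in one $U$-class. This class is then a subset of $S_{k-1}$.*

*Proof.* We first note that if $s\ne t$ are related by $U$, then (1) and transitivity put all successors of $s$ and $t$ in one $U$-class.

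*Item 1.* The function $f$ is a deterministic element of $\mathrm{cons}(\tau)$, and its language equivalence is $\approx$. Hence $U\subseteq{\approx}$. By the observation above, a state that is not alone in its $U$-class has all its successors in one $\approx$-class, so it is not in $B$.

*Item 2.* We show by induction on $k$ that $(s,t)\in U$ and $d(s)\le k$ imply $d(t)\le k$. We may assume $s\ne t$. Then $s\notin B$ by item 1, so $k\ge1$ and some successor $s'$ of $s$ has $d(s')\le k-1$. Any successor $t'$ of $t$ is related to $s'$. By induction $d(t')\le k-1$, and so $d(t)\le k$.

*Item 3.* The set $S_\infty$ is closed under successors and disjoint from $B$. If $s\approx t$ in $S_\infty$, then all successors $s'$ of $s$ and $t'$ of $t$ satisfy $s'\approx f(s)\approx f(t)\approx t'$. So the restriction of $\approx$ to $S_\infty$, together with the identity on $S$, satisfies (1) and is contained in $U$. Item 1 gives the other inclusion.

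*Item 4.* The condition is necessary by the observation above. If it holds, then $U\cup\{(s,t)\}$ satisfies (1), so $(s,t)\in U$. Finally, $s$ has a successor in $S_{k-1}$, and by item 2 the whole class of that successor lies in $S_{k-1}$. ∎

**Algorithm and complexity.** Lemma 3 gives the following procedure.

> **Algorithm 1: the classes of $U$.**
> 1. Choose $f$ and compute the classes of $\approx$.
> 2. Compute $B$, and then $d$ by backward breadth-first search from $B$.
> 3. Split $S_\infty$ into blocks according to $\approx$, and split $S_0$ into singleton blocks.
> 4. For $k=1,2,\dots$, process $S_k$ as follows. If the successors of $s\in S_k$ all lie in one block $D\subseteq S_{k-1}$, give $s$ the key $(\ell(s),D)$. Otherwise make $\{s\}$ a block. Then make one block for each key.

**Theorem 4.** *The UL (equivalently, UB) classes of an LMC can be computed in time $O(n+m)$.*

*Proof.* By Lemma 3 and induction on $k$, the blocks are the classes of $U$.

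The classes of $\approx$ form the coarsest refinement of the label partition in which $f$ maps each block into a block. The algorithm of [11] computes this refinement in time $O(n)$. Steps 2 and 3 take time $O(n+m)$.

In step 4, finding the keys inspects each transition once. To group $S_k$ by key, distribute its states into buckets by label, and then distribute each bucket by block number. The two arrays of $n$ buckets are allocated once. We keep a list of the buckets in use, so that only these are read and emptied. Grouping $S_k$ therefore takes time $O(|S_k|)$. ∎

By Theorem 2(2), UL for two distributions can then be decided with $O(n)$ further additions and comparisons of rationals.

## 5 Existential equivalence

The NP upper bound of [4] rests on the existence of deterministic witnesses. A radius below $1$ can exclude such witnesses, and so can a single fair choice in an initial distribution. We show that either is enough for ∃ℝ-hardness. Full proofs are in Appendix A.

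### 5.1 The complexity of EL

**Theorem 5.** *The following problems are ∃ℝ-complete:*

1. *ε-EL for states, for every fixed rational $\varepsilon$ with $0<\varepsilon<1$;*
2. *EL⁺ for states;*
3. *EL for distributions.*

*Hardness holds for LMCs with two labels in which every state has at most two successors. In item 3, it holds when one distribution is Dirac and the other is uniform on two states.*

*Proof sketch.* We encode polynomial equations by conditions of the form "the all-ones vector is a non-negative combination of these unknown vectors", where each unknown vector has a prescribed support.

In the LMC, a state $t$ emits independent bits with an unknown bias $p$. A state $s$ visibly selects a condition, invisibly selects one of its vectors, and emits a coordinate drawn according to that vector. The conditions are unaffected by a positive rescaling of the coordinates. Hence, for any $0<p<1$, equivalence of $s$ and $t$ yields a solution of the equations. In each of the three settings we can exclude $p\in\{0,1\}$. ∎

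### 5.2 The complexity of EB

By *graph bisimilarity* we mean the largest equivalence relation in which related states have the same label and their successor sets meet the same classes. Deciding it is P-complete [3].

**Proposition 6.** *For every fixed rational $0<\varepsilon<1$, the ε-EB problem is NP-complete. The relation EB⁺ is graph bisimilarity, and so it is P-complete.*

## 6 Perturbation equivalence in Markov decision processes

In a labelled MDP, each state $s$ has a finite non-empty set $A(s)$ of actions, and each action $\alpha$ has a distribution $\tau(\alpha)\in\mathcal D(S)$. The sets $A(s)$ are pairwise disjoint, and only the labels of states are observable. We let $\mathrm{cons}(\tau)$ consist of the functions $\sigma$ such that the support of each $\sigma(\alpha)$ is contained in that of $\tau(\alpha)$.

For an equivalence relation $R$, let $\sigma(\alpha)/R$ be the distribution that $\sigma(\alpha)$ induces on the classes of $R$. Following [13], $R$ is a $\sigma$-bisimulation if related states have the same label and the same set $\{\sigma(\alpha)/R\mid\alpha\in A(s)\}$.

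A strategy chooses actions at random, depending on the history. Let $\mathrm{Tr}^\sigma(s)$ be the set of distributions on $L^\omega$ that strategies generate from $s$. It is a standard fact that this set is convex, and compact for pointwise convergence of the probabilities of finite words. As in [6], we let $s\equiv_\sigma t$ mean $\mathrm{Tr}^\sigma(s)=\mathrm{Tr}^\sigma(t)$.

Definition 1 now applies to states of MDPs. With one action per state, we recover the notions for LMCs.

### 6.1 Bisimilarity

**Theorem 7.** *For MDPs the following hold.*

1. *UB equals ε-UB for every $\varepsilon>0$. It also equals $\sim_{\sigma^*}$ for a function $\sigma^*$ that is computable in linear time and whose probabilities have logarithmically many bits. Deciding UB is P-complete.*
2. *EB always has a deterministic witness, and deciding EB is NP-complete.*

*Proof. Item 1.* Call $\sigma$ *separating* if it has the same supports as $\tau$ and, for all actions $\alpha\ne\beta$ and all $C,D\subseteq S$,
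$$\sigma(\alpha)(C)=\sigma(\beta)(D)\quad\Longrightarrow\quad\sigma(\alpha)(C)\in\{0,1\}.$$

Let $\sigma$ be separating, put $R={\sim_\sigma}$, and let $s\ne t$ be related by $R$. Each $\alpha\in A(s)$ satisfies $\sigma(\alpha)/R=\sigma(\beta)/R$ for some $\beta\in A(t)$. As $\alpha\ne\beta$, this distribution is Dirac. The support of $\tau(\alpha)$ therefore lies in one class, and so $\sigma'(\alpha)/R=\sigma(\alpha)/R$ for every $\sigma'\in\mathrm{cons}(\tau)$. The same holds for the actions of $t$. Thus $R$ is a $\sigma'$-bisimulation for every $\sigma'$, and UB equals $\sim_\sigma$.

Among the functions with the same supports as $\tau$, each non-separating one satisfies one of finitely many non-trivial affine equations. Hence there are separating functions arbitrarily close to $\tau$, and ε-UB equals UB.

For an explicit choice, let $n=|S|$ and number the actions $1,\dots,N$. Put $w_i=nN+i$ and $W=2n(n+1)N$. Let $\sigma^*$ give probability $w_i/W$ to all but one of the successors of action $i$, and the remaining probability to the last one.

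Under action $i$, a set whose probability is not $0$ or $1$ has probability $aw_i/W<\frac12$ or $1-aw_i/W>\frac12$, where $1\le a<n$. Suppose that $aw_i=bw_j$ with $1\le a,b<n$. All ratios $w_j/w_i$ are smaller than $1+1/n$, so $a=b$ and hence $i=j$. Thus $\sigma^*$ is separating.

One run of a polynomial-time bisimilarity algorithm, such as the quasi-linear one of [7], now computes UB. If every action has one successor, then UB is graph bisimilarity, which gives P-hardness.

*Item 2.* Suppose that $s\sim_\sigma t$, and order the classes of $\sim_\sigma$. Let $\sigma'(\alpha)$ be a Dirac distribution on a successor in the least class to which $\sigma(\alpha)$ gives positive probability. Equal distributions on classes have the same least class, so $\sim_\sigma$ is a $\sigma'$-bisimulation. Guessing $\sigma'$ gives membership in NP. Hardness holds already for LMCs, by Theorem 2(3). ∎

### 6.2 Language equivalence

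In LMCs, both language problems for states reduce to their bisimilarity counterparts. In MDPs, no computable reduction exists. The proofs of the next two theorems are in Appendix B.

**Theorem 8.** *For states of MDPs, the problems UL, EL, UL⁺, EL⁺, ε-UL and ε-EL (for any fixed $\varepsilon>0$) are undecidable. This holds even if one action has two successors and every other action has one.*

*Proof sketch.* Let $p$ be the bias of the only probabilistic action. One state spells out a word and then takes this action once. The other state takes the same action repeatedly to simulate a probabilistic automaton on that word. If the automaton accepts, the second state may choose between the two outcomes of the action. We arrange that it can imitate the first state exactly when the acceptance probability is at least $\frac12$, whatever the value of $p\in(0,1)$. ∎

The proof depends on the bias being the same at every use. It is observed in [4] that UL states of an LMC remain equivalent when the perturbation changes from step to step. For MDPs, this stronger requirement is decidable.

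Call two states *dynamically UL* if they generate the same set of distributions on $L^\omega$ under every sequence $\sigma_0,\sigma_1,\ldots$ in $\mathrm{cons}(\tau)$, where $\sigma_i$ governs step $i$.

**Theorem 9.** *Deciding whether two states of an MDP are dynamically UL is PSPACE-complete.*

## 7 Conclusion

The universal quotient of an LMC can be computed in linear time. On the existential side, the NP upper bound for language equivalence needs both unrestricted perturbations and Dirac initial distributions. Dropping either gives an ∃ℝ-complete problem. With non-determinism, perturbation bisimilarity remains decidable, whereas perturbation language equivalence does not.

We have not implemented Algorithm 1, and a comparison with the implementation in [4] would be useful. Our NP-hardness proof for ε-EB uses states with many successors. We do not know the complexity of that problem for small $\varepsilon$ and out-degree two.

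## A Details of Section 5 – Existential equivalence

### A.1 A normal form for polynomial equations

An instance of ETR-INV is a system of equations of the forms $X=1$, $X+Y=Z$ and $XY=1$. Deciding whether it has a solution with all variables in $[\frac12,2]$ is ∃ℝ-complete [1]. Below, distances between vectors are measured in the maximum norm.

**Lemma 10.** *From an ETR-INV instance $\Phi$ and a rational $0<\eta<1$, one can compute in polynomial time a set $V$ of variables, a rational point $\xi^0\in(0,1)^V$, and a system $E$ of equations of the forms*
$$xy=z\qquad\text{and}\qquad\sum_{x\in I}(1-x)=1\quad(\emptyset\ne I\subseteq V),$$
*with the following properties.*

1. *If $\Phi$ is solvable, then $E$ has a solution in $(0,1)^V$ within distance $\eta$ of $\xi^0$.*
2. *If $E$ has a real solution, then $\Phi$ is solvable.*

*Proof.* For each variable $X$ of $\Phi$, add a variable $X'$ and the equation $(4X-5)^2+(4X')^2=9$. This equation can be solved for $X'$ exactly when $X\in[\frac12,2]$.

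Let $F$ be the sum, over all equations, of the squared difference of the two sides. Then $F$ is an integer polynomial of degree at most four. It has a real root if and only if $\Phi$ is solvable, and all coordinates of its roots lie in $[-2,2]$.

Put $D=\lceil4/\eta\rceil$, and obtain $G$ from $F$ by substituting $D(2y_i-1)$ for the $i$th variable. Every root of $G$ satisfies $|y_i-\frac12|\le\eta/4$ for all $i$.

Write $G=P-Q$, where $P$ and $Q$ are non-zero and have non-negative integer coefficients. Choose the least $K$ such that $2^K$ exceeds both coefficient sums. Expand the coefficients in binary. Each of $2^{-K}P$ and $2^{-K}Q$ is then a sum of polynomially many *terms*, each of which is $2^{-j}$ times a monomial, with $1\le j\le K$. In each of the two sums, the factors $2^{-j}$ add up to less than $1$.

An equation $x+y=1$ in distinct variables has the second permitted form. The system $E$ uses the variables $y_i$ and the following.

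- There are three variables, any two of which sum to $1$. Each of them must equal $\frac12$.
- There are variables and product equations that compute each term, one factor at a time, starting from $\frac12$.
- For each term $T$ of either sum, there is a new variable $\bar T$ with $T+\bar T=1$.
- There is one variable $u$ with two equations $(1-u)+\sum_T(1-\bar T)=1$. In the first, $T$ ranges over the terms of $2^{-K}P$. In the second, it ranges over those of $2^{-K}Q$.

The last two equations say that $u=2^{-K}P(y)$ and $u=2^{-K}Q(y)$. All equations except the very last determine the other variables as functions of $y$, and the very last then says that $G(y)=0$. This proves item 2.

If all $y_i$ lie in $(0,1)$, then these functions take values in $(0,1)$. They are 4-Lipschitz there, because the monomials have degree at most four and the coefficients in each sum total less than $1$. Let $\xi^0$ be their value at $y=(\frac12,\dots,\frac12)$. Item 1 follows. ∎

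### A.2 From equations to covering conditions

We associate with $E$ a set $\Omega$ of *coordinates* and a set of *tiles*. Each tile $\gamma$ has a support $\Omega_\gamma\subseteq\Omega$ of size one or two. There are two shared coordinates, $\circ$ and $\bullet$. The tiles are as follows.

- For each $x\in V$, there are tiles $a_x$ and $b_x$, each with its own *private* coordinate. The support of $a_x$ also contains $\circ$, and that of $b_x$ also contains $\bullet$.
- There is a tile $g$, and a tile $c_e$ for each product equation $e$. These have support $\{\circ,\bullet\}$.
- For each coordinate $\omega$, there is a *unit tile* with support $\{\omega\}$.

The *tests* are the following sets of tiles. Each is completed by the unit tiles of all coordinates that lie outside the supports of the tiles listed.

- (T1) $\{g\}$.
- (T2) $\{a_x,b_x,g\}$, for each $x\in V$.
- (T3) $\{a_x\mid x\in I\}$, for each equation $\sum_{x\in I}(1-x)=1$.
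- (T4) $\{a_x,c_e\}$, for each equation $e$ of the form $xy=z$.
- (T5) $\{a_z,b_y,c_e\}$, for each such equation.

By adding unused coordinates and repeating tests, we may assume that $\Omega=\{0,1\}^k$ and that the tests are $C_j$ for $j\in\{0,1\}^k$, where $2^k$ is polynomial in the size of $E$. Each test has at most $2^k$ tiles.

A *cover* assigns to every tile $\gamma$ a vector $v_\gamma\in\mathbb R_{\ge0}^\Omega$ that vanishes outside $\Omega_\gamma$. It must be such that, for every $j$, the all-ones vector $\mathbf 1$ is a non-negative combination of the $v_\gamma$ with $\gamma\in C_j$.

For $\xi\in(0,1)^V$ we define *standard vectors* $v_\gamma(\xi)$.

- The vectors of $a_x$ and $b_x$ have entry $1$ at the private coordinate and entry $1-\xi_x$ at the shared one.
- On $(\circ,\bullet)$, the vector of $g$ is $(1,1)$. The vector of $c_e$ is $(\xi_x,1)$, where $e$ is $xy=z$.
- Unit tiles have unit vectors.

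The *standard coefficient* $\lambda_{j,\gamma}(\xi)$ is $\xi_x$ for $g$ in (T2), is $\xi_y$ for $c_e$ in (T5), and is $1$ in all other cases.

**Lemma 11.**

1. *If $\xi\in(0,1)^V$ solves $E$, then $\sum_{\gamma\in C_j}\lambda_{j,\gamma}(\xi)\,v_\gamma(\xi)=\mathbf 1$ for all $j$.*
2. *If a cover exists, then $E$ has a real solution.*

*Proof.* In item 1, every coordinate sums to $1$ identically, except for $\circ$ in (T3) and (T5). There the sums are $\sum_{x\in I}(1-\xi_x)$ and $1-\xi_z+\xi_x\xi_y$, and both equal $1$ because $\xi$ solves $E$.

For item 2, take a cover. Each of $a_x$ and $b_x$ occurs in (T2). In any test where it occurs, no other tile has its private coordinate in its support. We may therefore rescale its vector so that the private entry is $1$, and its coefficient is then $1$ in all these tests. Define $\xi_x=1-v_{a_x}(\circ)$.

By (T1), $v_g$ is a multiple of $(1,1)$. So (T2) gives $v_{b_x}(\bullet)=1-\xi_x$. The tests (T3) give the linear equations.

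Finally, let $e$ be $xy=z$. By (T4), $v_{c_e}$ is a positive multiple of $(\xi_x,1)$. By (T5), $(\xi_z,\xi_y)$ is a multiple of $v_{c_e}$. Hence $\xi_z=\xi_x\xi_y$. ∎

### A.3 From covering conditions to Markov chains

The labels are $0$ and $1$. For a finite or infinite sequence of bits $u$, put
$$\langle u\rangle=0^{k+1}u_1\,0^{k+1}u_2\cdots.$$
Let $\beta_p$ be the distribution of $\langle u\rangle$ when $u$ is an infinite sequence of independent bits, each equal to $1$ with probability $p$.

A *bit gadget* with entry $q$ and exits $q_0,q_1$ starts with a path of $k+1$ states labelled $0$, beginning at $q$. The last of these has two successors, labelled $0$ and $1$. Their only successors are $q_0$ and $q_1$ respectively.

Our graph has four parts.

- **Source.** This is a bit gadget whose entry and both exits are a state $t$.
- **Selector.** For every $u\in\{0,1\}^*$ of length less than $k$, there is a bit gadget with entry $s_u$ and exits $s_{u0},s_{u1}$. We write $s$ for the entry indexed by the empty word.
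- **Mixers.** For $j\in\{0,1\}^k$, the state $s_j$ is the root of a tree. Its leaves are the tiles of $C_j$, all at depth $k$, and each inner node has one or two children. All nodes are labelled $0$. Each tile is a single state, shared by all the trees in which it occurs.
- **Tiles.** For each $\omega\in\Omega_\gamma$, the tile $\gamma$ has a transition to a new path that leads to $t$. This path spells $\langle\omega\rangle$ without its first $k+1$ zeros.

Every state has at most two successors. Every path from $s$ spells some $\langle j\rangle$ and arrives at $s_j$. It then spells some $\langle\omega\rangle$ and arrives at $t$.

**Lemma 12.**

1. *Let $\sigma$ be any transition function on this graph, possibly with zero probabilities. Let $p$ be the probability that the source emits $1$. If $0<p<1$ and $s\equiv_\sigma t$, then a cover exists.*
2. *For each $\xi\in(0,1)^V$ there is a transition function $\sigma_\xi$ that is positive on all edges and fair in all bit gadgets. The map $\xi\mapsto\sigma_\xi$ is 6-Lipschitz and is computable in polynomial time on rational points. If $\xi$ solves $E$, then both $s$ and $t$ generate $\beta_{1/2}$ under $\sigma_\xi$.*

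*Proof. Item 1.* The state $t$ generates $\beta_p$. For $\omega\in\{0,1\}^k$, let $\pi(\omega)>0$ be the probability of $\langle\omega\rangle$ under $\beta_p$. Let $\lambda_{j,\gamma}$ be the probability that mixer $j$ leads to $\gamma$, and let $u_\gamma(\omega)$ be the probability that $\gamma$ selects $\omega$.

Since $s\equiv_\sigma t$, the word $\langle j\rangle$ has probability $\pi(j)>0$ from $s$. Conditioning on this word gives
$$\sum_{\gamma\in C_j}\lambda_{j,\gamma}\,u_\gamma(\omega)=\pi(\omega)\qquad\text{for all }j,\omega.$$
The vectors $v_\gamma(\omega)=u_\gamma(\omega)/\pi(\omega)$ therefore form a cover.

*Item 2.* We use the standard vectors and coefficients at $\xi$. The tile $\gamma$ selects $\omega$ with probability $v_\gamma(\omega)/\|v_\gamma\|_1$. In mixer $j$, the leaf $\gamma$ has *weight* $\lambda_{j,\gamma}\|v_\gamma\|_1$. Each inner node moves to a child with probability proportional to the total weight below that child.

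Suppose that $\xi$ solves $E$. By Lemma 11(1), the weights in each mixer sum to $2^k$, and $s_j$ spells $\langle\omega\rangle$ with probability
$$2^{-k}\sum_{\gamma\in C_j}\lambda_{j,\gamma}v_\gamma(\omega)=2^{-k}.$$
So $s$ generates $\beta_{1/2}$, as does $t$.

Now let $\xi$ and $\xi'$ be at distance $\delta$. Up to complement, the non-constant probabilities at tiles are $1/(2-\xi_x)$ and $1/(1+\xi_x)$. These change by at most $\delta$.

Each weight is one of
$$1,\quad 2,\quad 2-\xi_x,\quad 1+\xi_x,\quad 2\xi_x,\quad \xi_y(1+\xi_x),$$
and so it changes by at most $3\delta$. Each mixer has at most one weight smaller than $1$.

Consider a node with two children and $r\ge2$ leaves below it. Let the total weights below its children be $A,B$ at $\xi$ and $A',B'$ at $\xi'$. Then $A'+B'\ge r-1\ge r/2$, and
$$\left|\frac A{A+B}-\frac{A'}{A'+B'}\right|
=\frac{|A(B'-B)-B(A'-A)|}{(A+B)(A'+B')}
\le\frac{3r\delta}{r/2}=6\delta.\qquad∎$$

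### A.4 Proof of Theorem 5

**Membership.** We use the linear-algebraic certificate from [6, 9]. Let $M_a$ be the matrix whose $(q,q')$ entry is $\sigma(q)(q')$ if $\ell(q)=a$, and $0$ otherwise. Then $\mu\equiv_\sigma\nu$ if and only if $(\mu-\nu)M_{a_1}\cdots M_{a_r}\mathbf 1=0$ for all words $a_1\cdots a_r$.

This holds if and only if there are $|S|\times|S|$ matrices $F$ and $B_a$ such that the first row of $F$ is $\mu-\nu$, $F\mathbf 1=0$, and $FM_a=B_aF$ for all $a$. Indeed, such matrices give the equations by induction on $r$. Conversely, we can let the rows of $F$ span all the vectors $(\mu-\nu)M_{a_1}\cdots M_{a_r}$.

Together with the linear constraints on $\sigma$, this gives an existential formula of polynomial size.

**Hardness of ε-EL.** Apply Lemma 10 with $\eta=\varepsilon/6$, and put $\theta=(1+\varepsilon)/2$. Let $\tau$ equal $\sigma_{\xi^0}$, with two changes. The source emits $1$ with probability $\theta$, and the bit gadget with entry $s$ emits $0$ with probability $\theta$.

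Suppose that $\Phi$ is solvable, and let $\xi$ be the solution from Lemma 10(1). By Lemma 12(2), $s\equiv_{\sigma_\xi}t$. Moreover, $\sigma_\xi$ is within $\varepsilon$ of $\tau$, because $6\eta=\varepsilon$ and $\theta-\frac12=\varepsilon/2$.

Conversely, suppose that $s\equiv_\sigma t$ for some $\sigma\in\mathrm{cons}(\tau)$ within $\varepsilon$ of $\tau$. The bias of the source satisfies $p\ge\theta-\varepsilon>0$. The first bit from $s$ is $0$ with probability $1-p$, so also $1-p\ge\theta-\varepsilon>0$. By Lemmas 12(1), 11(2) and 10(2), $\Phi$ is solvable.

**Hardness of EL⁺.** Use the same LMC, built with $\varepsilon=\frac12$. The witness $\sigma_\xi$ is positive on all edges. Conversely, every support-preserving $\sigma$ has $0<p<1$.

**Hardness of EL for distributions.** Add to this LMC two paths that spell $\langle0\rangle$ and $\langle1\rangle$ and then lead to $s$. Let $\nu$ be the uniform distribution on their first states.

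Then $s\equiv_\sigma\nu$ says that the distribution generated by $s$ is unchanged when it is prefixed by $\langle b\rangle$ for a fair bit $b$. By iteration, this holds if and only if $s$ generates $\beta_{1/2}$.

If $\Phi$ is solvable, then $\sigma_\xi$ achieves this. Conversely, suppose that $s$ generates $\beta_{1/2}$ under some $\sigma\in\mathrm{cons}(\tau)$. Every path from $s$ is at $t$ after $2k$ bits, so $t$ generates $\beta_{1/2}$ too. Thus $p=\frac12$ and $s\equiv_\sigma t$, and $\Phi$ is solvable as before. ∎

### A.5 Proof of Proposition 6

**Membership of ε-EB in NP.** Guess a label-respecting equivalence relation $R$ that relates the two states. The existence of a $\sigma\in\mathrm{cons}(\tau)$ within $\varepsilon$ of $\tau$ for which $R$ is a $\sigma$-bisimulation is a linear feasibility problem.

**Hardness of ε-EB.** We reduce from EB. Put $N=\lceil1/\varepsilon\rceil$. Replace each transition $(q,q')$ by $N$ parallel paths of length two, whose middle states carry one new label. Let $\tau'$ be uniform on the successors of each state.

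Each $\sigma'\in\mathrm{cons}(\tau')$ projects to some $\sigma\in\mathrm{cons}(\tau)$, by summing over parallel paths. The two functions induce the same bisimilarity on the original states:

- A $\sigma$-bisimulation extends to a $\sigma'$-bisimulation, by relating middle states whose targets are related.
- Bisimilar middle states have bisimilar targets, so $\sim_{\sigma'}$ restricts to a $\sigma$-bisimulation.

Every $\sigma\in\mathrm{cons}(\tau)$ is the projection of the function $\sigma'$ that splits each probability equally among the $N$ paths. At original states, all probabilities of $\sigma'$ and $\tau'$ lie in $[0,\varepsilon]$. At middle states, the two functions agree. So $\sigma'$ is within $\varepsilon$ of $\tau'$. Hence two states are EB in the original LMC if and only if they are ε-EB in the new one.

**The relation EB⁺.** If $\sigma$ preserves supports, then the successor sets of two $\sigma$-bisimilar states meet the same classes. So $\sim_\sigma$ is contained in graph bisimilarity.

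Conversely, let $R$ be graph bisimilarity. Let $\sigma(q)$ give equal probability to each class of $R$ that meets $\mathrm{succ}(q)$, and spread it uniformly over the successors of $q$ in that class. Then $\sigma$ preserves supports and $R$ is a $\sigma$-bisimulation. ∎

## B Details of Section 6 – Perturbation equivalence in Markov decision processes

### B.1 Proof of Theorem 8

A probabilistic automaton $\mathcal A$ with rational probabilities is *universal* if it accepts every word $w$ with probability $\Pr_{\mathcal A}(w)\ge\frac12$. Universality is undecidable ([12]; see also [6, Section 3]).

Fix such an automaton, and let $d\ge2$ be a common denominator of its probabilities. Its initial state and each of its transitions can be determined by a uniform draw from $\{1,\dots,d\}$.

**Programs for a biased coin.** Consider a coin that shows heads with probability $p$. Let $R$ be a finite set containing an element $\mathsf{start}$ and three *terminal* elements $\mathsf{any}$, $\mathsf{heads}$ and $\mathsf{tails}$.

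A *round* is a pair $(g_H,g_T)$ of maps $R\to R$ that fix the terminal elements. It is executed by tossing the coin and applying the corresponding map. A *program* is a finite sequence of rounds, executed from $\mathsf{start}$.

For each word $w$, the program $\Pi_w$ does the following.

1. Toss twice. On two heads, go to $\mathsf{any}$. On two tails, go to $\mathsf{tails}$. Otherwise, store a default result, which is $\mathsf{any}$ if heads came first and $\mathsf{tails}$ if not.
2. Simulate $\mathcal A$ on $w$ using $|w|+1$ draws. For each draw, toss $d$ times. If there is exactly one head, use its position. Otherwise, go to the default result.
3. Go to $\mathsf{any}$ if $\mathcal A$ accepts, and to $\mathsf{tails}$ if it rejects.

The set $R$ only has to store the default result, a state of $\mathcal A$ and the recent tosses, so it does not depend on $w$. Each $\Pi_w$ consists of a fixed prefix, one fixed sequence of rounds for each letter of $w$, and a fixed suffix. The programs $\Pi_w$ therefore form a regular language.

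Each draw succeeds with probability $\kappa=dp(1-p)^{d-1}$, and a successful draw is uniform. So $\Pi_w$ ends in $\mathsf{any}$ with probability
$$p^2+p(1-p)\bigl(1-\kappa^{|w|+1}\bigr)+2p(1-p)\kappa^{|w|+1}\Pr\nolimits_{\mathcal A}(w),$$
which equals
$$p+p(1-p)\,\kappa^{|w|+1}\bigl(2\Pr\nolimits_{\mathcal A}(w)-1\bigr). \tag{2}$$
Otherwise it ends in $\mathsf{tails}$.

We also use a one-round program $\Pi_{\mathrm{swap}}$, which goes to $\mathsf{tails}$ on heads and to $\mathsf{heads}$ on tails.

**Using a single coin state.** This step follows the idea of [5]. Let $Q$ consist of $R$, a disjoint copy $R'=\{r'\mid r\in R\}$, and three further elements $c,H,T$. An *instruction* is a map $f\colon Q\to Q$. To execute it, apply $f$. If the result is $c$, replace it by $H$ with probability $p$ and by $T$ otherwise.

A round $(g_H,g_T)$ is implemented as follows, where each instruction fixes all elements not mentioned. For each $r\in R$ in turn, execute $r\mapsto c$, followed by the instruction $H\mapsto g_H(r)'$, $T\mapsto g_T(r)'$. Finally, execute the instruction that maps every $r'$ to $r$.

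Let $K$ be the regular language of implementations of the programs $\Pi_w$, either with or without $\Pi_{\mathrm{swap}}$. Let $I$ be the finite set of instructions used. Every $u\in K$ ends in a terminal element. We write $a_u$ and $h_u$ for the probabilities that it ends in $\mathsf{any}$ and in $\mathsf{heads}$.

**The MDP.** The labels are the instructions in $I$ and the five symbols $\sharp,\flat,!,\mathsf h,\mathsf t$. A state written as a pair is labelled by its second component. An arrow denotes an action with one successor.

The *executor* has states $(q,\sharp)$, $(q,f)$ and $(q,\flat)$ for $q\in Q$ and $f\in I$. Its actions and further states are as follows.

- For all $q$ and $f$, we have $(q,\sharp)\to(f(q),f)$ and $(q,f)\to(q,\flat)$. For $q\ne c$, we have $(q,\flat)\to(q,\sharp)$.
- The state $(c,\flat)$ has the only probabilistic action. It leads to $(H,\sharp)$ with probability $p$ and to $(T,\sharp)$ otherwise.
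- The states $(H,\sharp)$ and $(T,\sharp)$ each have one more action, leading to an absorbing state labelled $\mathsf h$ and $\mathsf t$ respectively.
- For terminal $q$, we have $(q,\sharp)\to(q,!)\to\hat q$, where $\hat q$ is labelled $\flat$. The state $\hat q$ has an action to $(H,\sharp)$ if $q\in\{\mathsf{any},\mathsf{heads}\}$, and an action to $(T,\sharp)$ if $q\in\{\mathsf{any},\mathsf{tails}\}$.

Let $t=(\mathsf{start},\sharp)$.

The *generator* is built from a partial deterministic automaton for $K$ in which every state can reach an accepting state. For each transition from $r$ to $r_1$ on $f$, we have
$$(r,\sharp)\to(r_1,f)\to(r_1,\flat)\to(r_1,\sharp).$$
For accepting $r$, we also have $(r,\sharp)\to e\to(c,\flat)$, where $e$ is a new state labelled $!$. Let $s=(r_0,\sharp)$, where $r_0$ is the initial state.

We let $\tau$ be given by $p=\frac12$. The elements of $\mathrm{cons}(\tau)$ correspond to the values $p\in[0,1]$, and we write $\mathrm{Tr}^p$ accordingly.

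**Lemma 13.** *We have $\mathrm{Tr}^p(s)\subseteq\mathrm{Tr}^p(t)$ if and only if $h_u\le p\le h_u+a_u$ for all $u\in K$.*

*Proof.* For $u=f_1\cdots f_n$, put $[u]=\sharp f_1\flat\,\sharp f_2\flat\cdots\sharp f_n\flat\,\sharp\,!\,\flat$.

Suppose that the inclusion holds, and let $u\in K$. Some strategy from $s$ generates $[u]\sharp\mathsf h^\omega$ with probability $p$ and $[u]\sharp\mathsf t^\omega$ otherwise.

A strategy from $t$ with the same distribution must spell $[u]$ almost surely. This forces it to execute $u$, because along the way each state has at most one action for each next label. At the end of $[u]$, it is therefore in the states $\hat q$ for $q=\mathsf{any}$ and $q=\mathsf{heads}$ with probabilities $a_u$ and $h_u$. Its probability of moving next to $(H,\sharp)$ lies in $[h_u,h_u+a_u]$. This probability equals $p$, because $\mathsf h$ can follow only $(H,\sharp)$ and $\mathsf t$ can follow only $(T,\sharp)$.

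Conversely, suppose that the inequalities hold, and take any strategy from $s$. Until it has spelled some $[u]$ with $u\in K$, its history is determined by the labels. From $t$, choose each next label with the same probability as this strategy does after the same labels. This is possible, because all instructions are always available, and $!$ is needed only after a word of $K$, when the executor is in a terminal element.

These choices depend only on the labels. So, conditionally on $[u]$, the executor has reached $\mathsf{any}$ and $\mathsf{heads}$ with probabilities $a_u$ and $h_u$. In the case $\mathsf{any}$, move to $(H,\sharp)$ with probability $(p-h_u)/a_u$, and otherwise to $(T,\sharp)$. If $a_u=0$, this case does not arise and $h_u=p$.

Conditionally on $[u]$, both processes are now in $(H,\sharp)$ with probability $p$ and in $(T,\sharp)$ otherwise. From there, copy the continuation of the given strategy after $[u]$. The two processes then give every finite word the same probability. ∎

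**End of the proof.** As in [6], add a state $s^+$ labelled $\sharp$ that has copies of all actions of $s$ and $t$. Each of these actions has one successor. The set $\mathrm{Tr}^p(s^+)$ is the convex hull of $\mathrm{Tr}^p(s)\cup\mathrm{Tr}^p(t)$. Hence $s^+$ and $t$ are equivalent exactly when the condition of Lemma 13 holds.

First omit $\Pi_{\mathrm{swap}}$ from $K$. Then $h_u=0$, and $a_u$ is given by (2). If $\mathcal A$ is universal, then $s^+$ and $t$ are equivalent for every $p\in[0,1]$. If it is not, they are inequivalent at $p=\frac12$. So each of UL, UL⁺ and ε-UL holds if and only if $\mathcal A$ is universal.

Now include $\Pi_{\mathrm{swap}}$. It has $a_u=0$ and $h_u=1-p$, so it adds the condition $p=\frac12$. The states are then equivalent if and only if $p=\frac12$ and $\mathcal A$ is universal. So each of EL, EL⁺ and ε-EL holds if and only if $\mathcal A$ is universal. ∎

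### B.2 Proof of Theorem 9

We may assume that $s\ne t$ and $\ell(s)=\ell(t)$. A *configuration* is a pair $(q,N)$, where $N\subseteq S\setminus\{q\}$ and all states of $N$ have label $\ell(q)$.

A *move* from $(q,N)$ chooses a successor $q'$ of some action of $q$. It also chooses a successor $g(\alpha)$ of every action $\alpha$ of every state in $N$. Let $N'$ be the set of those $g(\alpha)$ that have label $\ell(q')$. The move is allowed if $q'\notin N'$, and it leads to $(q',N')$.

**Lemma 14.** *There is a sequence $\bar\sigma=(\sigma_0,\sigma_1,\dots)$ in $\mathrm{cons}(\tau)$ with $\mathrm{Tr}^{\bar\sigma}(s)\not\subseteq\mathrm{Tr}^{\bar\sigma}(t)$ if and only if a configuration $(q,\emptyset)$ is reachable from $(s,\{t\})$.*

*Proof.* Suppose that moves lead from $(q_0,N_0)=(s,\{t\})$ through configurations $(q_i,N_i)$ to $(q_r,\emptyset)$. Let $\sigma_i$ make the choices of the $i$th move with probability $1$. There is no conflict between these choices, because $q_i\notin N_i$.

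A strategy from $s$ then generates $w=\ell(q_0)\cdots\ell(q_r)$ with probability $1$. A path from $t$ that has spelled the first $i+1$ letters of $w$ is in $N_i$. So no strategy from $t$ generates $w$ with positive probability.

Conversely, suppose that $N\ne\emptyset$ in every reachable configuration $(q,N)$. For $\varphi\colon L^n\to\mathbb R$, let $V^{\bar\sigma}_\varphi(q)$ be the largest expected value of $\varphi$ on the first $n$ labels, over all strategies from $q$. We show by induction on $n$ that
$$V^{\bar\sigma}_\varphi(q)\le\max_{r\in N}V^{\bar\sigma}_\varphi(r) \tag{3}$$
for all $\bar\sigma$, all $\varphi$ and all reachable $(q,N)$. For $n=1$, both sides equal $\varphi(\ell(q))$.

Let $n>1$ and write $V=V^{\bar\sigma}_\varphi$. Let $V'$ be the value function of $w\mapsto\varphi(\ell(q)w)$ under $(\sigma_1,\sigma_2,\dots)$. For $r\in N\cup\{q\}$ we have
$$V(r)=\max_{\alpha\in A(r)}\sum_{r'\in S}\sigma_0(\alpha)(r')\,V'(r').$$
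Choose $q'$ to maximise $V'$ among the successors of the actions of $q$. Choose each $g(\alpha)$ to minimise $V'$ on the support of $\tau(\alpha)$. Either $q'\in N'$, or $(q',N')$ is reachable and the induction hypothesis applies. In both cases,
$$V(q)\le V'(q')\le\max_{r'\in N'}V'(r')\le\max_{r\in N}V(r).$$
This proves (3).

In particular, $V^{\bar\sigma}_\varphi(s)\le V^{\bar\sigma}_\varphi(t)$ for all $\varphi$. By the separating hyperplane theorem, every distribution on $L^n$ generated from $s$ is also generated from $t$. This holds for all $n$, so compactness gives $\mathrm{Tr}^{\bar\sigma}(s)\subseteq\mathrm{Tr}^{\bar\sigma}(t)$. ∎

Configurations and moves have polynomial size. Applying Lemma 14 to $(s,t)$ and to $(t,s)$, and using Savitch's theorem, we obtain membership in PSPACE.

For hardness, suppose that every action has one successor, so that there is nothing to perturb. The distributions on $L^n$ generated from a state are then all the distributions on the words of length $n$ spelled by its paths. So two states are dynamically UL if and only if their paths spell the same finite words. This is trace equivalence of finite transition systems, which is PSPACE-hard [8]. ∎
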